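# A Stream Function Proof of the Network Approximation for the Dissipation Rate in a 2D Model of Concentrated Suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlyand, Gorb and Novikov approximated the viscous dissipation rate of a closely packed two-dimensional suspension by the minimum of an explicit quadratic form on a network. Their approximation contains every term that is singular in the interparticle distance $\delta$. We give a short proof of this theorem, of its additive error bound, and of the companion theorem on the fictitious fluid. One exact two-body flow serves for all microflows and for both interior and boundary necks, and no dual variational problem is needed. The constants are uniform in the number of inclusions when the Voronoi cells have bounded size. The exact flow also corrects several of the originally tabulated coefficients.

## 1 Introduction

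When rigid particles in a viscous fluid nearly touch, most of the energy is dissipated in the gaps between them. The dissipation rate $\widehat W$ then blows up as the gap width $\delta$ tends to zero. One would like to compute its singular part from a finite network whose edges are the gaps.

Frankel and Acrivos [9] analyzed a single gap formally. Berlyand and Kolpakov [4] justified a network approximation for the conductivity of closely packed disks. For suspensions, Berlyand, Borcea and Panchenko [2] justified the term of order $\delta^{-3/2}$, and its degeneration was studied in [5]. Berlyand, Gorb and Novikov [3] then added the fluxes through the gaps to the unknowns. They obtained a discrete rate $\mathcal I$ with terms of orders $\delta^{-5/2}$, $\delta^{-3/2}$ and $\delta^{-1/2}$ such that
$$|\widehat W-\mathcal I|/\mathcal I=O(\delta^{1/2}).$$
Their proof matches a trial velocity with a trial stress for each type of microflow, repeats the construction at the walls, and ends with a discrete Korn inequality. The later works [1, 10, 15] give precise information on a single gap. We know of no other proof of the network theorem.

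Our objective is a simpler proof. It rests on three observations.

1. The stream function of a rigid motion is a combination of $1,x,y,x^2+y^2$. The four microflows in a gap are the four coefficients of the jump of this polynomial across the gap.
2. In bipolar coordinates the jump has only the Fourier modes $0$ and $\pm1$, and the two-body dissipation rate is a sum of four squares. The two-body flow solves the Stokes equations exactly, so it gives the lower bound as well as the upper bound.
3. All errors are controlled by the jumps, and the quadratic form controls each jump separately. Rigidity of the network therefore plays no role.

The network, the flux variables and the fictitious fluid are taken from [3]. The bipolar method is due to Jeffery [11, 12]. The two-body flows used below are classical; see [13] for a cylinder near a wall and [1] for their use as singular functions. Adding exact pair interactions is a familiar numerical device [8], as is splitting the flow into pair flows and a regular remainder [14]. Our contribution is to assemble these ingredients into a short proof with error bounds. Apart from basic facts on Sobolev spaces, the only result we quote is Korn's inequality on four fixed domains. For background on network methods see [6, 7].

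Section 2 states the results. Section 3 compares our coefficients with those of [3] and gives an example. Section 4 deduces the results from four lemmas, three of which are proved in Section 5. Conclusions are in Section 6, and the Taylor expansions are in the Appendix.

## 2 Formulation of the Problem and Main Results

### 2.1 The continuum problem

We choose units in which the radius of the inclusions and the viscosity both equal $1$. Let $\Omega$ be a rectangle with sides parallel to the axes. Let $B^1,\dots,B^N$ be unit disks with centers $\mathbf x_i$ and disjoint closures in $\Omega$, and put $\Omega_F=\Omega\setminus\bigcup_i\overline{B^i}$. The boundary velocity is
$$\mathbf f=A\mathbf x,\qquad \operatorname{tr}A=0,\qquad S:=\tfrac12(A+A^T)\ne0 .$$
Let $V$ be the set of divergence-free fields in $H^1(\Omega_F)$ that equal $\mathbf f$ on $\partial\Omega$ and some rigid motion on each $\partial B^i$. With $D(\mathbf v)$ the symmetric gradient, set
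$$W_G(\mathbf v)=\int_G D(\mathbf v):D(\mathbf v),\qquad \widehat W=\min_V W_{\Omega_F}.$$

### 2.2 The network and the fictitious fluid

Let $K_i\subset\overline\Omega$ be the Voronoi cell of $\mathbf x_i$. The *edges* $e$ are the sides of these convex polygons, each counted once. An *interior* edge is shared by two cells $K_i,K_j$, taken in a fixed order. A *boundary* edge is a side of $K_i$ lying on $\partial\Omega$, and in this case $\mathbf x_j$ denotes the mirror image of $\mathbf x_i$ in that wall. In both cases put
$$\delta_e=|\mathbf x_i-\mathbf x_j|-2,\qquad m=1+\delta_e/2,\qquad \mathbf z_e=\tfrac12(\mathbf x_i+\mathbf x_j).$$
At a wall, $\delta_e$ is twice the width of the gap. The local coordinates $(x,y)$ of $e$ have origin $\mathbf z_e$ and a positively oriented orthonormal basis $(\mathbf p,\mathbf q)$, with $\mathbf q$ pointing to $\mathbf x_i$.

**Definition 2.1.** The array satisfies the *close packing condition* if $\delta_e\le\delta$ for every edge.

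The two-sided condition of [3] implies this one, after multiplying $\delta$ by a constant.

Let $M$ bound the diameters of the cells. Throughout, $\delta\le\delta_0$, and $\delta_0$, $C$ and the constants in $O(\cdot)$ depend only on $M$. One may always take $M=\operatorname{diam}\Omega$.

Project the two ends of $e$ radially onto $\partial B^i$ and draw lines parallel to $\mathbf q$ through the projections. The *neck* $\Pi_e$ is the part of the gap between these lines. The necks form the fictitious fluid domain $\boldsymbol\Pi$, and the remaining pieces of $\Omega_F$ are called *triangles*.

Let $V_{\boldsymbol\Pi}$ consist of the divergence-free fields in $H^1(\boldsymbol\Pi)$ that satisfy the same boundary conditions as in $V$ and have zero total flux out of each triangle. Put
$$\widehat W_{\boldsymbol\Pi}=\inf_{V_{\boldsymbol\Pi}}W_{\boldsymbol\Pi}.$$

**Theorem 2.1 (Fictitious fluid).** *Under the close packing condition,*
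$$0\le \widehat W-\widehat W_{\boldsymbol\Pi}\le C\delta^{1/2}\,\widehat W_{\boldsymbol\Pi}.$$

### 2.3 Microflows and the discrete dissipation rate

Let $\ell_e$ be the segment of the local $y$-axis that crosses the gap. These segments cut $\Omega_F$ into *pockets*. A set of discrete variables $X$ consists of

- a translational velocity $\mathbf U^i$ and a counterclockwise angular velocity $\omega^i$ for each disk;
- a flux $\beta_e^*$ through each $\ell_e$ in the direction $\mathbf p$.

Together with $\mathbf f$, these data determine the total flux out of each pocket. The admissible class $\mathcal R$ is the affine space on which all these total fluxes vanish. This is the weak incompressibility condition of [3]. By the divergence theorem, every field in $V$ or $V_{\boldsymbol\Pi}$ gives an element of $\mathcal R$.

For an interior edge put $\epsilon=1$ and $a_e=0$. For a boundary edge put
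$$\epsilon=0,\qquad \mathbf U^j=\mathbf f(\mathbf z_e),\qquad \omega^j=\mathbf q\cdot A\mathbf p,\qquad a_e=\mathbf p\cdot A\mathbf p .$$
The amplitudes of the shear, squeeze, counter-rotation and Poiseuille microflows of $e$ are
$$
\begin{aligned}
\xi&=(\mathbf U^i-\mathbf U^j)\cdot\mathbf p+m(\omega^i+\epsilon\omega^j),\qquad
\eta=(\mathbf U^i-\mathbf U^j)\cdot\mathbf q,\qquad \kappa=\omega^i-\omega^j,\\
\beta&=\beta_e^*-\tfrac{\delta_e}{2}(\mathbf U^i+\epsilon\mathbf U^j)\cdot\mathbf p-\tfrac{\delta_e}2\big(1+\tfrac{\delta_e}4\big)(\omega^i-\epsilon\omega^j).
\end{aligned}\tag{2.1}
$$
Define $Q_e/\pi$ to be the quadratic form with the following coefficients.

| Monomial | Interior edge | Boundary edge |
|---|---|---|
| $\beta^2$ | $\frac94\delta_e^{-5/2}+\frac{99}{160}\delta_e^{-3/2}-\frac{10467}{89600}\delta_e^{-1/2}$ | $18\delta_e^{-5/2}+\frac{51}{20}\delta_e^{-3/2}-\frac{1667}{11200}\delta_e^{-1/2}$ |
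| $\eta^2$ | $\frac34\delta_e^{-3/2}+\frac{207}{160}\delta_e^{-1/2}$ | $6\delta_e^{-3/2}+\frac{63}{20}\delta_e^{-1/2}$ |
| $\xi^2$ | $\frac12\delta_e^{-1/2}$ | $4\delta_e^{-1/2}$ |
| $\kappa^2$ | $\frac9{16}\delta_e^{-1/2}$ | $\frac92\delta_e^{-1/2}$ |
| $\beta\kappa$ | $-\frac34\delta_e^{-3/2}+\frac{45}{32}\delta_e^{-1/2}$ | $-6\delta_e^{-3/2}-\frac34\delta_e^{-1/2}$ |
| $\beta\xi$ | $0$ | $12\delta_e^{-3/2}+\frac{19}{10}\delta_e^{-1/2}$ |
| $\kappa\xi$ | $0$ | $-6\delta_e^{-1/2}$ |
| $a_e\eta$ | $0$ | $12\delta_e^{-1/2}$ |

Set
$$Q=\sum_eQ_e,\qquad \mathcal I=\min_{\mathcal R}Q,\qquad E_e=\beta^2+\xi^2+\eta^2+\kappa^2,\qquad E=\sum_eE_e .$$
Writing $\delta_e=\delta d_e$ puts $Q$ in the form $\mathcal I_1\delta^{-5/2}+\mathcal I_2\delta^{-3/2}+\mathcal I_3\delta^{-1/2}$, where $\mathcal I_1$ involves only the $\beta$'s.

**Theorem 2.2 (Network approximation).** *Under the close packing condition, $Q$ is positive and strictly convex on $\mathcal R$, and*
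$$|\widehat W-\mathcal I|\le C\delta^{1/2}\,\mathcal I .$$

The next statement shows that $Q$ omits no singular term.

**Proposition 2.1 (Error term).** *Under the close packing condition, the minimizer $\widehat X$ of $Q$ satisfies*
$$|\widehat W-\mathcal I|\le CE(\widehat X)\le C'\sum_e\Big(\widehat\beta_e^{\,2}+|\widehat{\mathbf U}^i-\widehat{\mathbf U}^j|^2+(\widehat\omega^i)^2+(\widehat\omega^j)^2\Big).$$

## 3 Discussion of the Coefficients and an Example of Anomalous Blow-up

These three statements are the main results of [3], with the quadratic form corrected. We compare with the 2006 preprint of [3]. Our conventions for $\beta$ and for the wall velocities differ slightly from those printed there, and are chosen to make identity (4.3) below exact. The small difference in the definition of $\xi$ is treated in Remark 4.1.

With edges counted once and $\delta_e$ measured to the mirror image at a wall, the coefficients compare as follows.

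- $\mathcal C_1,\mathcal C_2,\mathcal C_4,\mathcal C_5$ and $\mathcal B_1,\mathcal B_2,\mathcal B_4,\dots,\mathcal B_7$ agree with ours.
- $\mathcal C_3$ and $\mathcal B_8,\dots,\mathcal B_{11},\mathcal B_{13},\mathcal B_{14}$ must be doubled.
- Our $\mathcal C_7,\mathcal C_8,\mathcal C_9$ differ from the table in [3], but agree with the values used in its appendix on positive definiteness.
- $\mathcal C_6$, $\mathcal B_3$ and $\mathcal B_{12}$ take new values.

The following example shows that the printed table cannot be retained.

**Example 3.1.** Place one disk at the center of $(-m,m)^2$, where $m=1+\delta/2$, and let $\mathbf f=(x_2,x_1)$. A quarter turn combined with a change of sign preserves the problem. Hence the minimizer has $\mathbf U=0$, $\omega=0$ and fluxes of alternating sign. The pocket constraints give $(\beta,\xi,\eta,\kappa)=\pm(-m^2/2,\,m,\,0,\,-1)$ on the four edges. Thus $E(\widehat X)=O(1)$, and
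$$\widehat W=\mathcal I+O(1)=18\pi\delta^{-5/2}+\tfrac{51}{20}\pi\delta^{-3/2}+O(\delta^{-1/2}).$$
This is the anomalous rate discovered in [3]. The printed values of $\mathcal B_8$ and $\mathcal B_{10}$ would add $18\pi\delta^{-3/2}$ to $\mathcal I$, although the permitted error is $O(1)$.

## 4 The Discrete Network and Stream Functions

The lemmas of this section hold for every $X\in\mathcal R$ and every trace-free $A$, including $A=0$.

**Geometry.** Let $e,e'$ be distinct sides of $K_i$. The corresponding points $\mathbf x_j,\mathbf x_{j'}$ are at least $2$ apart, and their distances to $\mathbf x_i$ lie in $[2,2+\delta]$. So the angle between the outer normals of $e$ and $e'$ has cosine at most $\frac12+O(\delta)$. Consequently $K_i$ has at most six sides, and $\mathbf z_e$ lies at distance at least $\frac12-O(\delta)$ from the line of $e'$, on its inner side.

It follows that $\mathbf z_e\in e$ and that no other edge comes within distance $2/5$ of $\mathbf z_e$. With $z=x+\mathrm iy$ in local coordinates, put
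$$D_e=\Omega\cap\{|z|<\tfrac15\},\qquad G_e=\Omega\cap\{\tfrac1{10}<|z|<\tfrac15\}.$$
The sets $D_e$ are disjoint disks or half-disks. Each meets only the inclusions belonging to $e$. Also $D_e\cap\Omega_F\subset\Pi_e$, because the projections that define $\Pi_e$ have $|x|>1/3$.

Fix a smooth radial cutoff $\chi=\chi_e$ that equals $1$ for $|z|\le\frac1{10}$ and is supported in $|z|<\frac15$.

**Stream functions.** For $\mathbf v=\nabla^\perp\psi=(\psi_y,-\psi_x)$ we write $W_G(\psi)$ for $W_G(\mathbf v)$, and $W_G(\cdot,\cdot)$ for the associated bilinear form. Then
$$W_G(\psi)=\frac12\int_G\big[(\psi_{xx}-\psi_{yy})^2+4\psi_{xy}^2\big]=\frac12\int_G|4\psi_{zz}|^2. \tag{4.1}$$
Rigid motions correspond to $\mathcal P=\operatorname{span}\{1,x,y,x^2+y^2\}$. Adding an element of $\mathcal P$ does not change (4.1). Fix a quadratic polynomial $P_0$ with $\nabla^\perp P_0=\mathbf f$. For a boundary edge define $P_j\in\mathcal P$ by
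$$P_0=P_j+a_exy+a_e'y^2 .\tag{4.2}$$
Then $|a_e|+|a_e'|\le C|S|$, and the rigid motion $\nabla^\perp P_j$ has velocity $\mathbf U^j$ at $\mathbf z_e$ and angular velocity $\omega^j$.

**Lemma 4.1 (Jumps).** *The rigid motions of the disks have stream functions $P_1,\dots,P_N\in\mathcal P$ such that, for every edge, $\beta_e^*$ is the value of $P_i$ at the upper end of $\ell_e$ minus the value of $P_j$ at its lower end. Moreover,*
$$P_e:=P_i-P_j=\beta+\xi y-\eta x-\tfrac\kappa2(x^2+y^2).\tag{4.3}$$

*Proof.* The circles, the segments $\ell_e$ and $\partial\Omega$ form a connected plane graph whose bounded faces are the disks and the pockets. The data assign a flux to each arc of this graph, and the flux out of every bounded face is zero. Hence the fluxes are the increments of a potential, which we normalize to equal $P_0$ on $\partial\Omega$. On $\partial B^i$ the potential is a stream function $P_i$ of the rigid motion.

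The field $\nabla^\perp P_e$ is rigid, with velocity $(\xi,\eta)$ at the origin and angular velocity $\kappa$. This gives (4.3) up to the constant term. For that term, note that
$$P_i(0,\tfrac{\delta_e}2)-P_i(0,0)=\tfrac{\delta_e}2\mathbf U^i\cdot\mathbf p+\tfrac{\delta_e}2(1+\tfrac{\delta_e}4)\omega^i .$$
This identity, its analogue for $P_j$ on an interior edge, and (2.1) give $P_e(0)=\beta$. ∎

Call $\psi\in H^2(D_e)$ *admissible* if it equals $P_i$ on $B^i\cap D_e$ and

- for an interior edge, equals $P_j$ on $B^j\cap D_e$;
- for a boundary edge, has the same value and gradient as $P_0$ on the wall.

**Lemma 4.2 (One neck).** *Put $\widetilde E_e=E_e+a_e^2$.*

(a) $Q_e\ge C^{-1}\delta^{-1/2}E_e-Ca_e^2$.

(b) *Every admissible $\psi$ satisfies $W_{D_e}(\psi)\ge Q_e-C\widetilde E_e$.*

(c) *There is an admissible $\Phi_e$ with*
$$W_{D_e}(\Phi_e)\le Q_e+C\widetilde E_e,\qquad \|\Phi_e-P_i\|^2_{H^2(G_e)}\le C\widetilde E_e .$$

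**Lemma 4.3 (Applied strain).** *We have $N|S|^2\le CE$. In particular, $\sum_e\widetilde E_e\le CE$.*

**Lemma 4.4 (Gluing).** $\widehat W\le Q(X)+CE(X)$.

These three lemmas are proved in Section 5.

**Proof of Theorems 2.1, 2.2 and Proposition 2.1.** For small $\delta_0$, Lemmas 4.2(a) and 4.3 give
$$E\le C\delta^{1/2}Q. \tag{4.4}$$
This holds on $\mathcal R$. It also holds on the vector space $\mathcal R_0=\mathcal R-\mathcal R$, which is the admissible class for $A=0$; on $\mathcal R_0$ we evaluate $Q$ and $E$ with $A=0$.

If $E$ vanishes at an element of $\mathcal R_0$, then all jumps vanish, so the element is zero by connectedness. Thus $Q$ is strictly convex on $\mathcal R$ and has a unique minimizer $\widehat X$. Since $S\neq0$, Lemma 4.3 and (4.4) give $\mathcal I>0$.

Let $\mathbf v\in V_{\boldsymbol\Pi}$ have discrete variables $X$. Extend $\mathbf v$ rigidly into the disks. By Lemma 4.1 it has an admissible stream function in each of the simply connected sets $D_e$. Lemmas 4.2(b) and 4.3 therefore give
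$$W_{\boldsymbol\Pi}(\mathbf v)\ge Q(X)-CE(X).$$
Put $Y=X-\widehat X\in\mathcal R_0$. Then $Q(X)=\mathcal I+Q(Y)$ and $E(X)\le2E(\widehat X)+2E(Y)$. By (4.4), $Q(Y)$ absorbs the term in $E(Y)$. Hence $W_{\boldsymbol\Pi}(\mathbf v)\ge\mathcal I-CE(\widehat X)$.

Restriction maps $V$ into $V_{\boldsymbol\Pi}$ and does not increase the dissipation rate. Applying Lemma 4.4 to $\widehat X$, we obtain
$$\mathcal I-CE(\widehat X)\le\widehat W_{\boldsymbol\Pi}\le\widehat W\le\mathcal I+CE(\widehat X).$$
With (2.1), this is Proposition 2.1. Both theorems follow because $E(\widehat X)\le C\delta^{1/2}\mathcal I$. ∎

**Remark 4.1.** In [3] the shear variable is $\xi'=\xi-\frac{\delta_e}2(\omega^i+\epsilon\omega^j)$. Substitute it into $Q$ and discard the positive powers of $\delta_e$. The resulting form $Q'$ has the same table, with the extra term $6\pi\beta\omega^i\delta_e^{-1/2}$ on boundary edges. It has exactly the shape used in [3], and
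$$|Q'-Q|\le C\delta^{1/2}\Big(E+\sum_i(\omega^i)^2\Big).$$
Summing $\kappa$ along paths to the wall gives $\sum_i(\omega^i)^2\le C_N(E+|A|^2)$. Lemma 4.3 gives $|A|^2\le C_AE$. So for fixed $N$ and $A$, as in [3], and for small $\delta$, we have $|Q'-Q|\le E$ on both $\mathcal R$ and $\mathcal R_0$. The proof just given then applies to $Q'$ without change.

## 5 Proofs of Lemmas 4.2–4.4

### 5.1 Proof of Lemma 4.2

**Korn's inequality.** On a bounded connected Lipschitz domain, $\|\mathbf u\|_{H^1}\le C(\|D(\mathbf u)\|_{L^2}+\|\mathbf u\|_{L^2})$; see [16]. By the usual compactness argument, the last term can be dropped for fields that vanish on a fixed ball.

In local coordinates $D_e$ and $G_e$ are among four fixed domains. Each contains the ball of radius $\frac1{40}$ about $(0,\frac3{20})$, and this ball lies in $B^i$. Applying Korn's inequality to $\nabla^\perp v$, and then Poincaré's inequality, we get
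$$\|v\|_{H^2(G)}^2\le CW_G(v)\qquad\text{if } G\in\{D_e,G_e\}\text{ and } v=0\text{ on }B^i\cap G. \tag{5.1}$$

**Bipolar coordinates.** Define $\alpha>0$ by $\cosh\alpha=m$, and put $c=\sinh\alpha$. Both $\alpha$ and $c$ equal $\delta_e^{1/2}+O(\delta_e^{3/2})$. Set
$$x=h\sin\theta,\qquad y=h\sinh t,\qquad h=\frac{c}{\cosh t-\cos\theta},\qquad |\theta|\le\pi .$$
Then
$$x^2+y^2=ch(\cosh t+\cos\theta).\tag{5.2}$$
The circle $\partial B^i$ is $\{t=\alpha\}$. The second body is bounded by the circle $\{t=-\alpha\}$ or by the line $\{t=0\}$. The region outside the two bodies thus becomes the cylinder $|\tau|<\lambda/2$, where $\tau=t-t_0$ and
$$(\lambda,t_0)=(2\alpha,0)\ \text{ for an interior edge},\qquad(\lambda,t_0)=(\alpha,\alpha/2)\ \text{ for a boundary edge}.$$
We write $W$ for the dissipation rate over this region.

Let $\zeta=\theta-\mathrm it$ and $s=\sin(\zeta/2)$. Then $z=c\cot(\zeta/2)$, $\partial_z=-2c^{-1}s^2\partial_\zeta$ and $h=c/(2|s|^2)=|dz/d\zeta|$. For $\psi=hg$ we obtain
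$$\psi_{zz}=\frac{2s^2}{c\bar s}\,\partial_\zeta(sg_\zeta-s'g)=\frac{s^2}{h\bar s^2}\Big(g_{\zeta\zeta}+\frac g4\Big).$$
So (4.1) becomes a functional with constant coefficients:
$$W(hg)=\frac12\iint\big[(\Lambda g)^2+4g_{\tau\theta}^2\big]\,d\tau\,d\theta,\qquad \Lambda=\partial_\tau^2-\partial_\theta^2-1. \tag{5.3}$$

**The two-body flow.** Put $\sigma=\beta/c-\kappa c/2$. By (4.3) and (5.2),
$$P_e/h=b_0\cosh\tau+b_1\sinh\tau+b_2\cos\theta+b_3\sin\theta,$$
where
$$b_0=\sigma\cosh t_0+\xi\sinh t_0,\quad b_1=\sigma\sinh t_0+\xi\cosh t_0,\quad b_2=-\frac\beta c-\frac{\kappa c}2,\quad b_3=-\eta .\tag{5.4}$$
Let $g=g_0(\tau)+g_1(\tau)(b_2\cos\theta+b_3\sin\theta)$, where $g_0=g_0'=g_1=0$ at $\tau=-\lambda/2$ and
$$g_0''-g_0=F:=\frac{2b_1\cosh\tau}{\sinh\lambda+\lambda}-\frac{2b_0\sinh\tau}{\sinh\lambda-\lambda},\qquad g_1'=\frac{\cosh\lambda-\cosh2\tau}{\lambda\cosh\lambda-\sinh\lambda}.\tag{5.5}$$
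Integration over $|\tau|<\lambda/2$ gives
$$\int F\cosh\tau=b_1,\qquad \int F\sinh\tau=-b_0,\qquad \int g_1'=1 .$$
Also $g_1'(\pm\lambda/2)=0$ and $g_0(\tau)=\int_{-\lambda/2}^\tau\sinh(\tau-r)F(r)\,dr$. Hence $\Phi:=hg$ agrees to first order with $P_e$ on $\partial B^i$, and with $0$ on the boundary of the second body. We extend $\Phi$ into the two bodies by $P_e$ and $0$.

We have $F''=F$, and $4g_1'-g_1'''$ is the constant $4/(\lambda-\tanh\lambda)$. Therefore $g$ solves the Euler–Lagrange equation of (5.3),
$$\Lambda^2g+4g_{\tau\tau\theta\theta}=0.\tag{5.6}$$
One integration by parts gives $\int(g_1''^2+4g_1'^2)=4/(\lambda-\tanh\lambda)$. By orthogonality of the Fourier modes,
$$W(\Phi)=2\pi\left[\frac{b_0^2}{\sinh\lambda-\lambda}+\frac{b_1^2}{\sinh\lambda+\lambda}+\frac{b_2^2+b_3^2}{\lambda-\tanh\lambda}\right].\tag{5.7}$$
The first seven rows of the table in Section 2 are the singular terms in the expansion of (5.7); see the Appendix. That is,
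$$Q_e=W(\Phi)+12\pi a_e\eta\,\delta_e^{-1/2}+O(\alpha E_e).\tag{5.8}$$

**Proof of (a).** From (5.4) we have
$$\sigma^2+\alpha^2\xi^2\le C(b_0^2+\alpha^2b_1^2),\qquad \sigma^2+b_2^2=2\beta^2/c^2+\kappa^2c^2/2 .$$
Hence (5.7) gives $CW(\Phi)\ge\alpha^{-1}E_e+\alpha^{-3}\eta^2$. Claim (a) follows from (5.8) and Young's inequality for the term in $a_e\eta$.

**The flow away from the gap.** We claim that
$$W_{\{|z|>1/10\}}(\Phi)\le CE_e.\tag{5.9}$$
By homogeneity we may assume $E_e=1$. By (5.2), the fluid part of this region lies in $\{|\theta|\le C\alpha\}$, so its area on the cylinder is $O(\alpha^2)$. It therefore suffices to show that $\Lambda g$ and $g_{\tau\theta}$ are $O(\alpha^{-1})$ there. From (5.4),
$$b_0,\,b_2=O(\alpha^{-1}),\qquad b_1,\,b_3=O(1),\qquad b_0+b_2=O(\alpha).$$
Since $g_1'=O(\alpha^{-1})$, we get $g_{\tau\theta}=g_1'(b_3\cos\theta-b_2\sin\theta)=O(\alpha^{-1})$.

Next, $g_1''$ and the coefficient of $b_0$ in $F$ both equal $-12\tau\lambda^{-3}+O(1)$. So
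$$\Lambda g=F+g_1''(b_2\cos\theta+b_3\sin\theta)=-12\tau\lambda^{-3}(b_0+b_2\cos\theta+b_3\sin\theta)+O(\alpha^{-1}).$$
The last bracket is $O(\alpha)$, and $\tau\lambda^{-3}=O(\alpha^{-2})$. This proves (5.9).

**Proof of (b).** Write an admissible function as $\psi=P_j+\Phi+v$. Then $v=0$ on the disks. On a wall, $v=0$ and $v_y=a_ex$ by (4.2). We expand
$$W_{D_e}(\psi)=W_{D_e}(\Phi)+2W(\Phi,\chi v)+2W_{G_e}(\Phi,(1-\chi)v)+W_{D_e}(v).\tag{5.10}$$
By (5.9), the first term is $W(\Phi)+O(E_e)$. By (5.9) and (5.1), the third term has absolute value at most
$$CE_e^{1/2}\|v\|_{H^2(D_e)}\le W_{D_e}(v)+CE_e .$$

For the second term, put $w=\chi v/h$. This function vanishes at both ends of the cylinder. Integration by parts using (5.3) and (5.6) leaves
$$2W(\Phi,\chi v)=\Big[\int_{-\pi}^{\pi}\Lambda g\;w_\tau\,d\theta\Big]_{\tau=-\lambda/2}^{\tau=\lambda/2}.$$
On a circle $w_\tau=0$, so this vanishes for an interior edge.

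On a wall $w_\tau=a_ex\chi$, which is odd in $\theta$. There $x\sin\theta=c(1+\cos\theta)$, and $\chi=1$ unless $|\theta|\le C\alpha$. Since $g_1''(-\alpha/2)=6\alpha^{-2}+O(1)$, we obtain
$$2W(\Phi,\chi v)=a_e\eta\,g_1''(-\tfrac\alpha2)\,c\int_{-\pi}^\pi(1+\cos\theta)\chi\,d\theta=12\pi a_e\eta\,\delta_e^{-1/2}+O(|a_e\eta|).$$

Inserting these estimates and (5.8) into (5.10) gives, for both types of edge,
$$Q_e-C\widetilde E_e\le W_{D_e}(\psi)\le Q_e+C\widetilde E_e+2W_{D_e}(v).\tag{5.11}$$
The left inequality is (b).

**Proof of (c).** For an interior edge take $v=0$. For a boundary edge take $v=a_e\Theta$, where
$$\Theta=xy\,(1-2y/x^2)^2\quad\text{for }0<y<x^2/2,\qquad\Theta=0\quad\text{for }y\ge x^2/2 .$$
The function $\Theta$ vanishes on $B^i\subset\{y>x^2/2\}$. On the wall, $\Theta=0$ and $\Theta_y=x$. It is $C^1$ and piecewise smooth, with $|\nabla^2\Theta|\le C/|x|$ for $0<y<x^2/2$. Hence $\Theta\in H^2(D_e)$, with a norm independent of $\delta_e$.

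In both cases $\Phi_e=P_j+\Phi+v$ is admissible and $W_{D_e}(v)\le Ca_e^2$. The first bound in (c) follows from (5.11). By (5.9), $W_{G_e}(\Phi_e)\le C\widetilde E_e$. The second bound follows by applying (5.1) to $\Phi_e-P_i$. ∎

### 5.2 Proof of Lemma 4.3

Let $\odot$ denote the symmetrized tensor product. The divergence theorem gives
$$\int_{\partial\Omega}\mathbf f\odot\mathbf n=|\Omega|S,\qquad \int_{\partial K_i}\nabla^\perp P_i\odot\mathbf n=0 .$$
Subtracting the sum of the second identities from the first, and using (4.2), we get
$$|\Omega|S=\sum_e\int_e(\nabla^\perp P_e-a_ex\,\mathbf p)\odot\mathbf q .$$
We have $|\Omega|\ge\pi N$, and there are at most $6N$ edges. On the walls $|a_e|=|S_{11}|$, and $\mathbf p\odot\mathbf q$ has zero diagonal. The diagonal and off-diagonal entries therefore give
$$N|S_{11}|\le C\sum_eE_e^{1/2},\qquad N|S_{12}|\le C\sum_eE_e^{1/2}+CN|S_{11}| .$$
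By the Cauchy–Schwarz inequality, $N|S|\le C(NE)^{1/2}$. ∎

### 5.3 Proof of Lemma 4.4

**Interpolation between the cells.** Put $\rho=10^{-3}$ and $K_0=\mathbb R^2\setminus\Omega$. Let $T$ be the $\rho$-neighborhood of $K_0$. Convolve the indicator functions of $T,K_1\setminus T,\dots,K_N\setminus T$ with a fixed mollifier of radius $\rho$. This gives a smooth partition of unity $\phi_0,\dots,\phi_N$ with uniformly bounded first and second derivatives. Set
$$\Psi^0=\sum_{k=0}^N\phi_kP_k .$$
Then $\Psi^0=P_0$ on $K_0$, and $\Psi^0=P_i$ at the points of $K_i$ farther than $2\rho$ from $\partial K_i$.

Let $K_i^+$ and $\mathcal O_i$ be the open $1$- and $2$-neighborhoods of $K_i$. On $K_i^+$ we have $\Psi^0-P_i=\sum_k\phi_k(P_k-P_i)$, where only those $k$ occur for which $K_k$ meets $\mathcal O_i$.

Join $K_i$ to such a $K_k$ by a path in $\mathcal O_i$ that avoids the vertices of the cells. After removing loops from the resulting chain of cells, $P_k-P_i$ is a signed sum of jumps across distinct edges that meet $\mathcal O_i$. Each jump is $P_e$ or, at a wall, $P_e-a_exy-a_e'y^2$. Its norm in $H^2(K_i^+)$ is at most $C(E_e^{1/2}+|S|)$.

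The cells have diameter at most $M$ and contain disjoint unit disks. So each $\mathcal O_i$ meets at most $C$ edges, and each edge meets at most $C$ of the sets $\mathcal O_i$. By Lemma 4.3,
$$\sum_{i=1}^N\|\Psi^0-P_i\|^2_{H^2(K_i^+)}\le C(E+N|S|^2)\le CE.\tag{5.12}$$

**Insertion of the two-body flows.** Define
$$\Psi=\Psi^0+\sum_e\chi_e(\Phi_e-\Psi^0)\in H^2(\Omega).$$
It has the same value and gradient as $P_0$ on $\partial\Omega$.

We check that $\Psi=P_i$ on $B^i$. Suppose a point of $B^i$ is within $2\rho$ of a side $e$ of $K_i$. In the coordinates of $e$ it satisfies $x^2/2\le|y|\le2\rho$. Hence $|z|<\frac1{10}$ and $\Psi=\Phi_e=P_i$ there. At any other point of $B^i$, both $\Psi^0$ and every $\Phi_e$ that occurs equal $P_i$. Thus $\nabla^\perp\Psi\in V$.

We estimate the dissipation rate in three regions.

- On $D_e\setminus G_e$ we have $\Psi=\Phi_e$, which contributes at most $W_{D_e}(\Phi_e)\le Q_e+C\widetilde E_e$.
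- On $G_e\subset K_i^+$ we have $\Psi-P_i=\chi_e(\Phi_e-P_i)+(1-\chi_e)(\Psi^0-P_i)$. By Lemma 4.2(c) and (5.12), these disjoint sets contribute at most $C\sum_e\widetilde E_e+CE$ in total.
- Elsewhere $\Psi=\Psi^0$, which contributes at most $CE$ by (5.12).

Summing and using Lemma 4.3, we obtain $\widehat W\le W_\Omega(\Psi)\le Q+CE$. ∎

## 6 Conclusions

The network approximation of [3] follows from the two-body identity (5.7), the fact that this flow has bounded energy away from the gap, and a partition of unity. Stream functions make incompressibility automatic in the gluing. The exact two-body flow removes the need for trial stresses, and a wall differs from a second disk only in the parameters $(\lambda,t_0)$ and one boundary integral. The argument relies on the inclusions being circular and on the dimension being two.

## Appendix. Coefficients of the Quadratic Form

Substituting (5.4) into (5.7) gives
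$$\frac{W(\Phi)}{2\pi}=k_0\sigma^2+2k_{01}\sigma\xi+k_1\xi^2+k_2(b_2^2+\eta^2).$$
In terms of the microflows this equals
$$(k_0+k_2)\Big(\frac{\beta^2}{c^2}+\frac{c^2\kappa^2}4\Big)+(k_2-k_0)\beta\kappa+k_2\eta^2+k_1\xi^2+\frac{2k_{01}}c\beta\xi-ck_{01}\kappa\xi .$$

For an interior edge, $k_{01}=0$ and
$$
\begin{aligned}
k_0&=\frac1{\sinh2\alpha-2\alpha}=\frac3{4\alpha^3}-\frac3{20\alpha}+\frac{11\alpha}{700}+O(\alpha^3),\\
k_1&=\frac1{\sinh2\alpha+2\alpha}=\frac1{4\alpha}+O(\alpha),\\
k_2&=\frac1{2\alpha-\tanh2\alpha}=\frac3{8\alpha^3}+\frac3{5\alpha}-\frac{2\alpha}{175}+O(\alpha^3).
\end{aligned}
$$

For a boundary edge,
$$
\begin{aligned}
k_0&=\frac{cm+\alpha}{c^2-\alpha^2}=\frac6{\alpha^3}+\frac6{5\alpha}+\frac{32\alpha}{175}+O(\alpha^3),&
k_1&=\frac{cm-\alpha}{c^2-\alpha^2}=\frac2\alpha+O(\alpha),\\
k_2&=\frac1{\alpha-\tanh\alpha}=\frac3{\alpha^3}+\frac6{5\alpha}-\frac{\alpha}{175}+O(\alpha^3),&
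k_{01}&=\frac{c^2}{c^2-\alpha^2}=\frac3{\alpha^2}+\frac35+O(\alpha^2).
\end{aligned}
$$

Finally, $c^2=\delta_e(1+\delta_e/4)$ and $\alpha=2\operatorname{arsinh}(\sqrt{\delta_e}/2)$, so
$$\alpha^{-1}=\delta_e^{-1/2}\Big(1+\frac{\delta_e}{24}+O(\delta_e^2)\Big),\qquad \alpha^{-3}=\delta_e^{-3/2}\Big(1+\frac{\delta_e}8-\frac{7\delta_e^2}{1920}+O(\delta_e^3)\Big).$$
Substitution gives the first seven rows of the table, each with remainder $O(\delta_e^{1/2})$. This is (5.8).
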